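# A short proof of the explicit formula for maximal totally real embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pali and Salvy characterized the canonical complex structure of a torsion free connection by an explicit fiberwise Taylor expansion in curvature monomials, together with infinitely many integrability equations. We give a short self-contained proof of their theorem. The imaginary time geodesic flow used by Hall and Kirwin makes sense as a formal series along the zero section for every smooth connection, even a complex one. We apply it to the vertical vector fields. The coefficients of the expansion are then read off from a quotient of two power series, and the integrability equations follow because the flow preserves brackets. In particular all these equations hold identically, as conjectured by Pali.

## 1 Introduction and statement of the main result

**Setting and notations.**

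We use the framework of [Pali] and [Pa-Sa]. Let $M$ be a smooth manifold, identified with the zero section of $\pi:T_M\to M$. For $\eta\in T_M$, let $T_\eta:T_{M,\pi(\eta)}\to T_{T_M,\eta}$ be the vertical lift. A covariant derivative operator $\nabla$ on $T_M$ has a horizontal lift $H=H^\nabla$, a geodesic flow $\Phi^\nabla_t$ and a curvature $R(\xi_1,\xi_2)=[\nabla_{\xi_1},\nabla_{\xi_2}]-\nabla_{[\xi_1,\xi_2]}$. Tensors are extended by complex multilinearity, and $\eta^k$ stands for $k$ entries equal to $\eta$.

**Definition 1.1.** *Let $U\subseteq T_M$ be an open neighborhood of $M$. Let $A=\alpha+iTB$, where $\alpha$ and $B$ are smooth sections over $U$ of $\pi^*T_M^*\otimes T_{T_M}$ and $\pi^*\mathrm{GL}(T_M)$, with $d\pi\cdot\alpha=\mathbb I$ on $U$ and $\alpha=d0_M$, $B=\mathbb I$ along $M$. The almost complex structure $J_A$ whose $(0,1)$-bundle is the image of $A$ is called $M$-totally real.*

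Put $S:=T^{-1}(H-\overline A)$. Then the $(1,0)$-bundle of $J_A$ is the image of $H-TS$, and $S=i\mathbb I$ along $M$. Integrability means that the sections of this bundle are closed under brackets. We call $J_A$ *real analytic along the fibers* if its restriction to each fiber of $U$ is real analytic, or equivalently if this holds for $S$. The fiberwise Taylor expansion of $S$ is written

$$S_\eta\,\xi=i\xi+\sum_{k\geqslant1}S_k(\xi,\eta^k),\qquad S_k\in C^\infty(M,T_M^*\otimes S^kT_M^*\otimes\mathbb CT_M).\tag{1.1}$$

**Notation 1.2.** *For a tensor $\theta$, we obtain $\theta_2$ by exchanging the first two entries, and we put $\mathrm{Alt}_2\,\theta:=\theta-\theta_2$. The operator $\mathrm{Circ}$ sums over the cyclic permutations of the first three entries, and $\mathrm{Sym}_{r,\dots,s}$ sums over all permutations of the entries $r,\dots,s$. For lists of vectors $\mu,\nu$ of the appropriate lengths,*

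$$\begin{aligned}d_1^\nabla\theta(\xi_1,\xi_2,\mu)&:=(\nabla_{\xi_1}\theta)(\xi_2,\mu)-(\nabla_{\xi_2}\theta)(\xi_1,\mu),\\(\theta\wedge_1\theta')(\xi_1,\xi_2,\nu,\mu)&:=\theta(\xi_1,\theta'(\xi_2,\nu),\mu)-\theta(\xi_2,\theta'(\xi_1,\nu),\mu).\end{aligned}$$

*To a series (1.1) we attach the tensors $\Theta_2^\nabla:=2R$ and, for $k\geqslant3$,*

$$\Theta_k^\nabla:=-2i\,(id_1^\nabla)^{k-3}(\nabla R)_2+\sum_{r=3}^{k-1}(r+1)!\sum_{p=2}^{r-1}(id_1^\nabla)^{k-1-r}(pS_p\wedge_1S_{r-p+1}).\tag{1.2}$$

The complex structures considered here were introduced for real analytic metrics by Guillemin-Stenzel [Gu-St] and by Lempert-Szőke [Le-Sz], who describe them with Jacobi fields. Bielawski [Bie] and Szőke [Szo] treated real analytic connections. Hall-Kirwin [Ha-Ki], motivated by Thiemann [Thi], showed in the compact real analytic Riemannian case that the $(1,0)$-bundle is the image of the vertical bundle under the geodesic flow at time $i$.

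In the smooth setting, Pali [Pali] characterized these structures by a recursion for the $S_k$ and by the equations $\mathrm{Circ}\,\mathrm{Sym}_{3,\dots,k+1}\Theta_k^\nabla=0$, $k\geqslant4$. He proved that the first of these equations is an identity. Pali and Salvy [Pa-Sa] solved the recursion, proved the identities for $k=4,5$ by hand, and checked them for $k=6,7$ by computer. Their solution uses the following notation.

**Notation 1.3.** *A word is a nonempty finite sequence $D=(d_1,\dots,d_l)$ of integers $d_j\geqslant0$. We put $|D|:=\sum d_j$, $\|D\|:=|D|+2l$ and $D!:=\prod d_j!$. The relation $L\leqslant D$ compares words of the same length entry by entry. Let*

$$K_a\,\xi:=(\nabla^aR)(\eta^{a+1},\xi,\eta),\qquad K_D:=K_{d_1}\circ\cdots\circ K_{d_l}.$$

*The endomorphism $K_D$ has degree $k=\|D\|$ in $\eta$. The monomial $R^D(\xi,v_1,\dots,v_k)$ is the nested expression $K_D\xi$ with the occurrences of $\eta$ replaced, from left to right, by $v_1,\dots,v_k$. Finally, let*

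$$w(D):=\prod_{s=1}^{l}\frac1{\|(d_s,\dots,d_l)\|\,\big(\|(d_s,\dots,d_l)\|+1\big)},$$

$$C(L):=\sum_{L=L_1\cdots L_m}(-1)^m\,\|L_1\|\,w(L_1)\cdots w(L_m),$$

$$C_D:=-(-i)^{\|D\|}(\|D\|+1)!\sum_{0\leqslant L\leqslant D}\frac{(-1)^{|L|}\,C(L)}{L!\,(D-L)!}.$$

*The sum defining $C(L)$ runs over all the ways of cutting $L$ into $m\geqslant1$ consecutive words.*

These are the coefficients of [Pa-Sa, notation 1.4], where a cutting is recorded by the list $\lambda$ of the lengths of its pieces. We denote by $S^\nabla$ the formal series (1.1) with

$$S_1=0,\qquad S_k=\frac{i}{(k+1)!\,k!}\sum_{\|D\|=k}C_D\,\mathrm{Sym}_{2,\dots,k+1}R^D\quad(k\geqslant2).\tag{1.3}$$

Equivalently,

$$S^\nabla=i\,\mathbb I+i\sum_D\frac{C_D}{(\|D\|+1)!}\,K_D.\tag{1.4}$$

**Theorem 1.4.** (***Main theorem***) *Let $\nabla$ be a smooth torsion free covariant derivative operator on $T_M$. Let $U\subseteq T_M$ be an open neighborhood of $M$ with connected fibers, and let $J=J_A$ be an $M$-totally real almost complex structure on $U$, real analytic along the fibers, with expansion (1.1). The following statements are equivalent.*

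*(a) $J$ is integrable on $U$, and for every $\eta\in U$ the curve $\psi_\eta:t+is\mapsto s\,\Phi_t^\nabla(\eta)$, defined near $0\in\mathbb C$, is $J$-holomorphic.*

*(b) The $S_k$ are given by (1.3), and $\mathrm{Circ}\,\mathrm{Sym}_{3,\dots,k+1}\Theta_k^\nabla=0$ for all $k\geqslant6$.*

*(c) The $S_k$ are given by (1.3).*

The equivalence of (a) and (b) is the main theorem 1.5 of [Pa-Sa]. We deduce theorem 1.4 from a statement about formal series, whose terms are made precise in subsection 2.1. Call a formal series $S$ of the form (1.1) *adapted* if $S_\eta\,\eta=i\eta$ and the space of formal vector fields

$$\mathcal G_S:=\{H\sigma-TS\sigma\ :\ \sigma\text{ a formal section of }\pi^*\mathbb CT_M\}$$

is closed under brackets.

**Theorem 1.5.** *Let $\nabla$ be a smooth torsion free complex covariant derivative operator on $\mathbb CT_M$. Then $S^\nabla$ is adapted, and it is the only adapted series. Its coefficients satisfy*

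$$S_k=\frac{i}{(k+1)!\,k!}\,\mathrm{Sym}_{2,\dots,k+1}\Theta_k^\nabla\qquad(k\geqslant2),\tag{1.5}$$

$$\mathrm{Circ}\,\mathrm{Sym}_{3,\dots,k+1}\Theta_k^\nabla=0\qquad(k\geqslant4).\tag{1.6}$$

Since $\Theta^\nabla_k$ involves only the $S_p$ with $p<k$, the recursion (1.5) has exactly one solution. So theorem 1.5 contains theorem 1.6 of [Pa-Sa], and (1.6) proves conjecture 1 of [Pali].

The geometric idea of the proof is that of [Ha-Ki]. We read the flow as a formal Lie series (compare [Mo-Nu] for convergent ones), so that neither geodesics nor analyticity of $\nabla$ are needed to define it. The proof in [Pa-Sa] has four stages: the integrability theorem of [Pali], the passage from (1.5) to a recursion for the $C_D$, the solution of that recursion through a Riccati equation, and the curvature computations for $k=4,5$. Propositions 2.1 and 2.3 below replace these stages. No Bianchi identity is used, and no result of the papers cited above is assumed.

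## 2 Proof of theorem 1.5

In this section $\nabla$ is torsion free and may be complex.

### 2.1 Formal vector fields along the zero section

All statements are local on $M$. Let $x^a$ be coordinates on $M$, let $y^a$ be the associated fiber coordinates, and let $\Gamma^c_{ab}$ be the Christoffel symbols. A *formal* section, endomorphism or vector field is one whose components are formal power series in $y$, with smooth complex valued functions of $x$ as coefficients. For a section $\sigma$ of $\pi^*\mathbb CT_M$, the two lifts are

$$T\sigma=\sigma^a\partial_{y^a},\qquad H\sigma=\sigma^a\big(\partial_{x^a}-\Gamma^c_{ab}\,y^b\,\partial_{y^c}\big).$$

We write $\nabla$ also for the pulled back connection, and $\eta$ for the tautological section, whose components are the $y^a$. If $X=H\sigma+T\tau$, then $\sigma=d\pi\cdot X$ and $\tau=\nabla_X\eta$. Two fields $X_j=H\sigma_j+T\tau_j$ satisfy the classical formula

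$$[X_1,X_2]=H\big(\nabla_{X_1}\sigma_2-\nabla_{X_2}\sigma_1\big)+T\big(\nabla_{X_1}\tau_2-\nabla_{X_2}\tau_1-R(\sigma_1,\sigma_2)\eta\big).\tag{2.1}$$

Indeed, the horizontal part says that the torsion vanishes, and the vertical part is the definition of the curvature applied to $\eta$.

Let $\zeta:=H\eta$ be the geodesic spray, let $\delta:=\nabla_\zeta$, and let $K:=K_0=R(\eta,\cdot)\eta$. Formula (2.1) gives

$$[\zeta,H\sigma+T\tau]=H(\delta\sigma-\tau)+T(\delta\tau-K\sigma).\tag{2.2}$$

Give weight $1$ to $y^a$, weight $-1$ to $\partial_{y^a}$, and weight $0$ to $\partial_{x^a}$ and to functions of $x$. The derivations $\delta$ and $\mathrm{ad}\,\zeta=[\zeta,\cdot\,]$ raise the weight by one. Hence $e^{t\delta}$ and $e^{t\,\mathrm{ad}\,\zeta}$ are defined on formal objects for all $t\in\mathbb C$, and in each weight the result is a polynomial in $t$. By the Leibniz rule, $e^{t\delta}$ preserves products and $e^{t\,\mathrm{ad}\,\zeta}$ preserves brackets. Since $\delta\eta=0$, we have $\delta K_a=K_{a+1}$, and therefore

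$$e^{t\delta}K_L=\sum_{D\geqslant L}\frac{t^{|D|-|L|}}{(D-L)!}\,K_D.\tag{2.3}$$

### 2.2 The flow at time $i$ and the coefficients $C_D$

**Proposition 2.1.** *The operator $e^{-i\,\mathrm{ad}\,\zeta}$ maps the space of vertical formal vector fields onto $\mathcal G_{S^\nabla}$.*

**Proof.** Consider the formal endomorphism

$$Y(t):=t\,\mathbb I+\sum_L w(L)\,t^{\|L\|+1}\,\frac{K_L}{L!}.$$

Differentiating twice in $t$ cancels the first factor of $w(L)$. Splitting off the first entry $a$ of $L$, we obtain the Jacobi equation

$$\ddot Y=\Big(\sum_{a\geqslant0}\frac{t^a}{a!}K_a\Big)Y=(e^{t\delta}K)\,Y,\qquad Y(0)=0,\quad\dot Y(0)=\mathbb I.\tag{2.4}$$

For a formal section $v$, put $\sigma_t:=e^{-t\delta}(Y(t)v)$ and $\tau_t:=e^{-t\delta}(\dot Y(t)v)$. Then

$$\dot\sigma_t=-\delta\sigma_t+\tau_t,\qquad\dot\tau_t=-\delta\tau_t+K\sigma_t.$$

By (2.2), the field $X_t:=H\sigma_t+T\tau_t$ satisfies $\dot X_t=-[\zeta,X_t]$. So $e^{t\,\mathrm{ad}\,\zeta}X_t$ is constant, equal to $X_0=Tv$. At $t=i$ this gives

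$$e^{-i\,\mathrm{ad}\,\zeta}\,Tv=H\sigma_i+T\tau_i.$$

The constant term of $Y(i)$ is $i\mathbb I$, so $Y(i)$ is invertible. Thus $\sigma_i$ runs over all formal sections when $v$ does, and $\tau_i=-S\sigma_i$ with

$$S:=-e^{-i\delta}\big(\dot Y(i)\,Y(i)^{-1}\big).\tag{2.5}$$

It remains to expand this quotient. We have $Y(i)=i(\mathbb I+F)$ and $\dot Y(i)=\mathbb I+F+G$, where

$$F:=\sum_L i^{\|L\|}\,w(L)\,\frac{K_L}{L!},\qquad G:=\sum_L i^{\|L\|}\,\|L\|\,w(L)\,\frac{K_L}{L!}.$$

The expression $i^{\|L\|}K_L/L!$ is multiplicative under concatenation of words. The geometric series and the definition of $C(L)$ therefore give

$$-\dot Y(i)\,Y(i)^{-1}=i\,\mathbb I-i\sum_{m\geqslant1}(-1)^m\,GF^{m-1}=i\,\mathbb I-i\sum_L i^{\|L\|}\,C(L)\,\frac{K_L}{L!}.$$

Apply $e^{-i\delta}$ by means of (2.3). Since $i^{\|L\|}(-i)^{|D|-|L|}=(-i)^{\|D\|}(-1)^{|L|}$ for $L\leqslant D$, we find

$$S=i\,\mathbb I-i\sum_D(-i)^{\|D\|}\Big(\sum_{0\leqslant L\leqslant D}\frac{(-1)^{|L|}\,C(L)}{L!\,(D-L)!}\Big)K_D.$$

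This is the series $S^\nabla$ of (1.4). □

A generating function version of (2.4) appears as equation (3.8) of [Pa-Sa], where it is reached by linearizing the Riccati equation. As an example, when $\nabla R=0$ formula (2.5) reads $S^\nabla=i\sqrt K\cot\sqrt K$. This gives $C_{(0,0,0)}=-7!\cdot\frac2{945}=-\frac{32}3$, in agreement with [Pa-Sa, example 2.14].

**Corollary 2.2.** *The series $S^\nabla$ is adapted.*

**Proof.** The vertical fields are closed under brackets, hence so is their image $\mathcal G_{S^\nabla}$. By (2.2) we have $[\zeta,T\eta]=-\zeta$. So $\mathcal G_{S^\nabla}$ contains

$$e^{-i\,\mathrm{ad}\,\zeta}\,T\eta=T\eta+i\zeta=i\,\big(H\eta-T(i\eta)\big),$$

which means that $S^\nabla\eta=i\eta$. □

### 2.3 Vanishing of the integrability conditions for all $k\geqslant4$

Let $S$ be any series (1.1), and let $X_j:=H\xi_j-TS\xi_j$ for two formal sections $\xi_1,\xi_2$. By (2.1),

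$$[X_1,X_2]=(H-TS)\big(\nabla_{X_1}\xi_2-\nabla_{X_2}\xi_1\big)-T\,N_S(\xi_1,\xi_2),$$

where $N_S$ is the tensor

$$N_S(\xi_1,\xi_2):=(\nabla_{X_1}S)\xi_2-(\nabla_{X_2}S)\xi_1+R(\xi_1,\xi_2)\eta.\tag{2.6}$$

So $\mathcal G_S$ is closed under brackets if and only if $N_S=0$. This is the equation of [Pali, theorem 1]. The next proposition is the formal counterpart of the necessity part of [Pa-Sa, corollary 1.3], and we prove it directly.

**Proposition 2.3.** *Every adapted series $S$ satisfies $S_1=0$, (1.5) and (1.6).*

**Proof.** The condition $S\eta=i\eta$ says that $S_k(\eta^{k+1})=0$ for $k\geqslant1$. Differentiating in the direction $\xi$ gives $S_k(\xi,\eta^k)+kS_k(\eta,\xi,\eta^{k-1})=0$, that is,

$$k\,\mathrm{Alt}_2S_k(\xi,\eta^k)=(k+1)\,S_k(\xi,\eta^k).\tag{2.7}$$

Next, since $\nabla_{X_1}\eta=-S\xi_1$, we have

$$(\nabla_{X_1}S)\xi_2=\sum_{p\geqslant1}\Big[(\nabla_{\xi_1}S_p)(\xi_2,\eta^p)-p\,S_p(\xi_2,S\xi_1,\eta^{p-1})\Big].$$

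We insert this in $N_S=0$ and separate the degrees in $\eta$. Degree $0$ gives $\mathrm{Alt}_2S_1=0$, so $S_1=0$ by (2.7). Degree $1$ then gives $2i\,\mathrm{Alt}_2S_2+R=0$. For $k\geqslant3$, degree $k-1$ gives

$$\Big[ik\,\mathrm{Alt}_2S_k+d_1^\nabla S_{k-1}+\sum_{p=2}^{k-2}pS_p\wedge_1S_{k-p}\Big](\xi_1,\xi_2,\eta^{k-1})=0.\tag{2.8}$$

Taking $\xi_2=\eta$ in degrees $1$ and $2$ and using (2.7), we obtain in turn

$$S_2(\xi,\eta^2)=\tfrac i3\,R(\xi,\eta)\eta,\qquad S_3(\xi,\eta^3)=\tfrac1{12}\,(\nabla_\eta R)(\xi,\eta)\eta.$$

These are the cases $k=2,3$ of the identity

$$\Theta_k^\nabla(\xi,\eta^k)=-i\,(k+1)!\,S_k(\xi,\eta^k),\tag{2.9}$$

which is equivalent to (1.5) by polarization.

Let $k\geqslant4$ and assume (2.9) for $k-1$. Covariant differentiation commutes with symmetrization, so $id_1^\nabla\Theta^\nabla_{k-1}$ and $k!\,d_1^\nabla S_{k-1}$ agree on $(\xi_1,\xi_2,\eta^{k-1})$. Isolating the term $r=k-1$ in (1.2) gives

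$$\Theta_k^\nabla=id_1^\nabla\Theta_{k-1}^\nabla+k!\sum_{p=2}^{k-2}pS_p\wedge_1S_{k-p}.$$

Hence (2.8) becomes

$$\Theta_k^\nabla(\xi_1,\xi_2,\eta^{k-1})=-ik\cdot k!\;\mathrm{Alt}_2S_k(\xi_1,\xi_2,\eta^{k-1}).\tag{2.10}$$

Taking $\xi_2=\eta$ and using (2.7) gives (2.9) for $k$, which completes the induction.

Finally, polarizing (2.10) in $\eta$ yields

$$\mathrm{Sym}_{3,\dots,k+1}\Theta_k^\nabla=-i\,(k!)^2\,\mathrm{Alt}_2S_k\qquad(k\geqslant4).$$

The six terms of $\mathrm{Circ}\,\mathrm{Alt}_2S_k$ cancel in pairs, because $S_k$ is symmetric in its second and third entries. This proves (1.6). □

**Proof of theorem 1.5.** The series $S^\nabla$ is adapted by corollary 2.2, so it satisfies (1.5) and (1.6) by proposition 2.3. By the same proposition, every adapted series satisfies $S_1=0$ and the recursion (1.5), and hence equals $S^\nabla$. □

## 3 Proof of the main theorem

Now $\nabla$ is real and $S=T^{-1}(H-\overline A)$ is a smooth section over $U$. We write $\widehat S$ for its Taylor series (1.1), and we show that (a) holds if and only if $\widehat S$ is adapted.

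*The curves.* Put $\eta_t:=\Phi_t^\nabla(\eta)$. The vector $s\eta_t$ is parallel along a geodesic with velocity $\eta_t$, so $\partial_t\psi_\eta=H_{s\eta_t}\eta_t$ and $\partial_s\psi_\eta=T_{s\eta_t}\eta_t$. The curve $\psi_\eta$ is $J$-holomorphic exactly when $\partial_t\psi_\eta-i\partial_s\psi_\eta$ has type $(1,0)$, that is, when

$$S_{s\eta_t}\,\eta_t=i\eta_t.\tag{3.1}$$

If (3.1) holds near $0$ for all $\eta\in U$, then setting $t=0$ and expanding in $s$ gives $\widehat S\eta=i\eta$. Conversely, if $\widehat S\eta=i\eta$, then $S_\eta\eta=i\eta$ on all of $U$, because $S$ is analytic on the connected fibers. This gives (3.1) for $s\neq0$. For $s=0$ it holds because $S=i\mathbb I$ along $M$.

*Integrability.* The computation leading to (2.6) is also valid for smooth sections over $U$. So $J$ is integrable if and only if $N_S=0$ on $U$. The Taylor series of $N_S$ is $N_{\widehat S}$. By the identity principle proved in the appendix, $N_S=0$ on $U$ if and only if $N_{\widehat S}=0$.

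Thus (a) holds if and only if $\widehat S$ is adapted. By theorem 1.5 this means $\widehat S=S^\nabla$, which is (c). Statement (c) implies (b) by (1.6), and (b) contains (c). □

## 4 Appendix

The tensor $N_S$ involves derivatives of $S$ along the base, while $S$ is only assumed analytic on each fiber separately. The identity principle for $N_S$ therefore needs a justification, which a standard Baire category argument provides.

**Lemma 4.1.** *In the setting of theorem 1.4, if the fiberwise Taylor series of $N_S$ vanishes at every point of $M$, then $N_S=0$ on $U$.*

**Proof.** By (2.6), each component of $N_S$ in coordinates has the form

$$N=\partial_{x^a}S^c_b-\partial_{x^b}S^c_a+Q,$$

where $Q$ is a polynomial in $y$ and in the entries of $S$ and $\partial_yS$, with coefficients smooth in $x$.

Fix $(x_0,y_0)\in U$. Since the fiber over $x_0$ is connected, there are a bounded connected open set $W$ containing $0$ and $y_0$, and an open ball $\Omega$ around $x_0$, with $\Omega\times\overline W\subset U$. The sets

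$$\Omega_m:=\big\{x\in\Omega:\ |\partial_y^\beta S(x,y)|\leqslant m^{|\beta|+1}\beta!\ \text{ for all }y\in\overline W\text{ and all }\beta\big\},\qquad m=1,2,\dots,$$

are closed in $\Omega$, and they cover $\Omega$ by analyticity on the fibers. By Baire's theorem, the union of their interiors is dense in $\Omega$.

Let $\varphi$ be a test function supported in the interior of some $\Omega_m$. Integration by parts gives

$$f(y):=\int\varphi(x)\,N(x,y)\,dx=\int\big(S^c_a\,\partial_{x^b}\varphi-S^c_b\,\partial_{x^a}\varphi+\varphi\,Q\big)\,dx.$$

The last integrand contains no $x$-derivative of $S$. By the bounds defining $\Omega_m$, near each point of $W$ it is the sum of a power series in $y$ that converges uniformly in $x$. So $f$ is analytic on $W$. Its Taylor series at $0$ vanishes by hypothesis, hence $f=0$ on $W$.

As $\varphi$ and $m$ are arbitrary, $N$ vanishes on a dense subset of $\Omega\times W$. By continuity, $N(x_0,y_0)=0$. □

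## References

Statement numbers in [Pali] and [Pa-Sa] refer to the arXiv texts.

[Bie] R. Bielawski, *Complexification and hypercomplexification of manifolds with a linear connection*, Internat. J. Math. 14 (2003), 813–824; arXiv:math/0212175.

[Gu-St] V. Guillemin, M. Stenzel, *Grauert tubes and the homogeneous Monge-Ampère equation*, J. Differential Geom. 34 (1991), 561–570.

[Ha-Ki] B. C. Hall, W. D. Kirwin, *Adapted complex structures and the geodesic flow*, Math. Ann. 350 (2011), 455–474; arXiv:0811.3083.

[Le-Sz] L. Lempert, R. Szőke, *Global solutions of the homogeneous complex Monge-Ampère equation and complex structures on the tangent bundle of Riemannian manifolds*, Math. Ann. 290 (1991), 689–712.

[Mo-Nu] J. M. Mourão, J. P. Nunes, *On complexified analytic Hamiltonian flows and geodesics on the space of Kähler metrics*, arXiv:1310.4025.

[Pali] N. Pali, *On maximal totally real embeddings*, Complex Manifolds (2024), doi:10.1515/coma-2024-0002; arXiv:1904.09220.

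[Pa-Sa] N. Pali, B. Salvy, *Explicit maximal totally real embeddings*, arXiv:2310.06363 (2023).

[Szo] R. Szőke, *Canonical complex structures associated to connections and complexifications of Lie groups*, Math. Ann. 329 (2004), 553–591.

[Thi] T. Thiemann, *Reality conditions inducing transforms for quantum gauge field theory and quantum gravity*, Classical Quantum Gravity 13 (1996), 1383–1403.
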